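\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{The classification of homometric lattice-convex sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covariogram of a finite set records how often each vector occurs as a difference of two of its points. Two sets are nontrivially homometric if they share a covariogram although no translation or point reflection maps one onto the other. Averkov and Langfeld found an infinite family of such pairs among the lattice-convex subsets of $\Z^2$. They also showed, with the help of a computer, that their family contains every pair of the form $S\oplus T$, $S\oplus(-T)$ that comes from a lattice tiling of $\Z^2$ by a lattice-convex tile~$T$.

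We prove that this family contains \emph{all} nontrivially homometric pairs of planar lattice-convex sets, with no assumption on their form. This solves the planar case of the reconstruction problem raised in 2005 by Daurat, G\'erard and Nivat and by Gardner, Gronchi and Zong. The proof uses no computer search.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.} Primary: 52C05; Secondary: 05B10, 52B20, 68R15.

\smallskip
\noindent\emph{Key words and phrases.} Balanced word, covariogram, direct sum, discrete tomography, homometric sets, lattice-convex set, Newton polygon.

\section{Introduction}

Let $\N=\{1,2,\ldots\}$ and let $o$ be the origin. The Minkowski sum $X+Y$ is \emph{direct}, written $X\oplus Y$, if each of its points is the sum of a point of $X$ and a point of $Y$ in only one way. A finite nonempty subset $K$ of a lattice $\bL$ is \emph{$\bL$-convex} if $K=\conv(K)\cap\bL$. For $\bL=\Z^d$ we say \emph{lattice-convex}. A \emph{reflection} is always a reflection in a point.

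\paragraph{Covariogram problems.}
The \emph{covariogram} of a finite set $K\subseteq\R^d$ is the function
\[
 g_K(u):=|K\cap(K+u)|.
\]
It carries the same information as the diffraction image of $K$, which explains its role in the study of quasicrystals \cite{BG07}. Translations and reflections of $K$ leave $g_K$ unchanged. Sets $K,L$ with $g_K=g_L$ are \emph{homometric}, and they are \emph{nontrivially homometric} if $L$ is neither a translate nor a reflection of $K$.

Replacing cardinality by area gives the continuous covariogram. It determines a planar convex body up to translations and reflections; this is due to Nagel \cite{Nag93} for polygons and to Averkov and Bianchi \cite{AB09} in general. The discrete analogue is false: nontrivially homometric lattice-convex subsets of $\Z^2$ were found by Daurat, G\'erard and Nivat \cite{DGN05} and by Gardner, Gronchi and Zong \cite{GGZ05}. It has remained open which planar lattice-convex sets are determined by their covariograms. The main positive result, \cite[Theorem~2.1]{AL12}, covers sets whose edges are long and whose parallel edges have either equal or very different lengths.

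\paragraph{Pairs arising from direct sums.}
The sets $S\oplus T$ and $S\oplus(-T)$ are always homometric. Pairs of this form are called \emph{geometrically constructible}. Not every homometric pair of finite sets is of this form \cite{RS82}. Averkov and Langfeld found the following constructible family, which includes the examples of \cite{DGN05,GGZ05}.

\begin{example}[{\cite[Corollary~2.6]{AL12}}]\label{ex:family}
For $k\in\N$ put $v_1:=(k+1,-1)$, $v_2:=(k,1)$ and
\[
 \bL(k):=\Z v_1+\Z v_2,\qquad
 T(k):=\bigl(\{0,\ldots,k\}\times\{0\}\bigr)\cup\bigl(\{0,\ldots,k-1\}\times\{1\}\bigr).
\]
Call a set $S$ \emph{$k$-admissible} if it is $\bL(k)$-convex, two-dimensional and not centrally symmetric, and each edge of $\conv(S)$ is parallel to $v_1$, $v_2$ or $v_2-v_1$. For every such $S$, the sets $S\oplus T(k)$ and $S\oplus(-T(k))$ are lattice-convex and nontrivially homometric.
\end{example}

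Their computer search in \cite{AL12} found no other pairs inside a $6\times5$ box. They asked whether a planar lattice-convex pair can fail to be geometrically constructible \cite[Question~2.4]{AL12}, and whether there are constructible pairs outside Example~\ref{ex:family} \cite[Question~2.7]{AL12}. The strongest answer known to us is their later result \cite[Theorem~2.4]{AL16}. It says that a nontrivially homometric lattice-convex pair belongs to Example~\ref{ex:family}, provided that it has the form $S\oplus T$, $S\oplus(-T)$, that $T$ is lattice-convex, and that $\Z^2=\bL\oplus T$ for a lattice $\bL\supseteq S$. The proof combines the planar flatness theorem with a computer enumeration.

\paragraph{New contributions.} We remove all of these hypotheses.
\begin{enumerate}[I.]
\item \emph{Classification.} Up to the obvious equivalences, every nontrivially homometric pair of planar lattice-convex sets belongs to Example~\ref{ex:family} (Theorem~\ref{thm:main}).
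\item \emph{Constructibility.} Both questions of \cite{AL12} have a negative answer. This also settles the planar case of \cite[Problem~2.5]{AL16} (Corollary~\ref{cor:constr}).
\item \emph{Uniqueness.} A covariogram belongs to at most two planar lattice-convex sets, up to translations and reflections, and simple conditions guarantee that it belongs to only one (Corollary~\ref{cor:unique}).
\end{enumerate}

\paragraph{Structure of the paper.}
The results are stated in Section~\ref{sec:results}. In Section~\ref{sec:prep} we slice a homometric pair parallel to a carefully chosen edge and encode the boundaries by binary words. In Section~\ref{sec:tile} we show that the lowest rows already contain the tile $T(k)$. Section~\ref{sec:proofs} shows that the tile repeats and completes the proofs.

Several ingredients come from earlier work. The factorization of generating polynomials is due to Rosenblatt and Seymour \cite{RS82}, and the determination of opposite edges is \cite[Lemma~3.1]{AL12}. We include the short proofs of both. Lemma~\ref{lem:conv}(a) is a one-sided form of the classical balance property of digital lines \cite[Chapter~2]{Lot02}. Comparing the two ends of a word through a bivariate polynomial is in the spirit of the reconstruction of strings from substring compositions \cite{ADMOP}.

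\section{Main results}\label{sec:results}

\begin{theorem}[Classification in the plane]\label{thm:main}
For lattice-convex sets $K,L\subseteq\Z^2$ the following statements are equivalent:
\begin{enumerate}[(i)]
\item $K$ and $L$ are nontrivially homometric.
\item There are $k\in\N$, a $k$-admissible set $S$ and a map $\varphi\in\mathrm{GL}_2(\Z)$ such that $\varphi(K)$ is a translate of $S\oplus T(k)$ and $\varphi(L)$ is a translate or a reflection of $S\oplus(-T(k))$.
\end{enumerate}
\end{theorem}

The implication (ii)\,$\Rightarrow$\,(i) is Example~\ref{ex:family}. The converse is new, and its proof does not use the classification in \cite{AL16}.

\begin{corollary}[Constructibility]\label{cor:constr}
Every nontrivially homometric pair of lattice-convex subsets of $\Z^2$ can be written as $S\oplus T$, $S\oplus(-T)$ with finite sets $S,T\subseteq\R^2$.
\end{corollary}

\begin{corollary}[Uniqueness]\label{cor:unique}
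Let $K\subseteq\Z^2$ be lattice-convex. Up to translations and reflections, at most one lattice-convex set is nontrivially homometric to $K$. If there is one, then the edges of $\conv(K)$ have exactly six directions, no two parallel edges have the same length, and $|K|=(2k+1)s$ for some integers $k\ge1$ and $s\ge3$.
\end{corollary}

For instance, $g_K$ determines $K$ among lattice-convex sets, up to translations and reflections, if $\conv(K)$ has fewer than six or more than twelve edges, or if $|K|$ is a prime or a power of two.

Our method is planar. In higher dimensions there are further constructible pairs \cite[Section~5]{AL16}, and we leave the rest of \cite[Problem~2.5]{AL16} open.

\begin{problem}
Does Corollary~\ref{cor:constr} hold in $\Z^d$ for $d\ge3$?
\end{problem}

\section{Preparations for the proof of Theorem~\ref{thm:main}}\label{sec:prep}

From now on, $K,L\subseteq\Z^2$ are lattice-convex and nontrivially homometric.

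By a \emph{polynomial} we mean an element of $\Q[x^{\pm1},y^{\pm1}]$. We write $z^u:=x^{u_1}y^{u_2}$ for $u\in\Z^2$ and identify a finite set $X\subseteq\Z^2$ with $\sum_{u\in X}z^u$. With $F^*(x,y):=F(1/x,1/y)$, homometry means $KK^*=LL^*$. The Newton polygon of $F$ is denoted by $\conv(F)$, so that $\conv(FG)=\conv(F)+\conv(G)$. We abbreviate $[n]:=1+x+\dots+x^{n-1}$.

The \emph{level} of a point is its second coordinate. The \emph{row} $F\row j$ is the coefficient of $y^j$ in $F$, and the \emph{order} of $F\neq0$ is the level of its lowest nonzero row. We write $F=O(y^j)$ if all rows below level $j$ vanish. The \emph{slope} of a nonhorizontal vector $u$ is $u_1/u_2$, that is, horizontal displacement per level. Read upwards, the left boundary of a polygon has increasing slopes and the right boundary has decreasing slopes. The left (right) edges of a Minkowski sum are the left (right) edges of the summands, arranged in this order.

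\paragraph{Coordinates and factorization.}

\begin{lemma}\label{lem:coord}
After applying a map in $\mathrm{GL}_2(\Z)$ to both sets, and translating and reflecting each of them, the following statements hold:
\begin{enumerate}[(a)]
\item Both sets have the lowest row $\{0,\ldots,m-1\}\times\{0\}$. They have the same highest row, which has $n>m$ points and a right endpoint $w=(w_1,H)$.
\item In each direction with slope outside $[0,1]$, the two opposite faces of $\conv(K)$ and the two opposite faces of $\conv(L)$ all have the same length.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sets are two-dimensional, since $K-K=L-L$ and a lattice-convex subset of a line is determined up to translation by its difference set. If the extreme rows of $K$ have $m$ and $n$ points, then the highest row of $KK^*$ is a monomial times $[m][n]$, and this determines $\{m,n\}$. The same argument works in every rational direction. Call a direction \emph{asymmetric} if the two numbers differ. There are finitely many such directions. There is at least one, for otherwise $\conv(K)$ and $\conv(L)$ would have the same edge vectors and $L$ would be a translate of $K$.

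Among the primitive vectors of asymmetric directions choose one, $u$, of greatest Euclidean length. Extend it to a basis $u,u'$ of $\Z^2$ with $-|u|^2<u\cdot u'\le0$. If $v=su+tu'$ with integers $t\ge1$ and $s\notin[0,t]$, then $|v\cdot u|\ge|u|^2$, and hence $|v|>|u|$. So (b) holds in the basis $u,u'$. Now reflect and translate each set so that its shorter horizontal face is at the bottom and begins at $o$. The highest rows then agree, because $w$ is the right endpoint of the highest row of $K-K=L-L$.
\end{proof}

We work with the four lattice-convex sets
\[
 X_{11}:=K,\qquad X_{12}:=L,\qquad X_{21}:=w-L,\qquad X_{22}:=w-K.
\]
The indices $a,b$ range over $\{1,2\}$, and $\bar a:=3-a$. Put $n_1:=m$ and $n_2:=n$. Then $X_{ab}\row0=[n_a]$ and $X_{\bar a\bar b}=w-X_{ab}$.

\begin{lemma}\label{lem:factor}
There are polynomials $A_1,A_2,B_1,B_2$ of order zero, each having $o$ as the left endpoint of its lowest row, such that
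\[
 X_{ab}=A_aB_b,\qquad B_1\row0=B_2\row0,\qquad B_2=z^{w_B}B_1^*\quad\text{for some }w_B\in\Z^2.
\]
\end{lemma}

\begin{proof}
Let $A_1$ be a greatest common divisor of $K$ and $L$, normalized so that its lowest row begins with the term $1$. Write $K=A_1B_1$ and $L=A_1B_2$. Then $B_1,B_2$ are coprime and $B_1B_1^*=B_2B_2^*$. So $B_2$ is a rational multiple of $z^{w_B}B_1^*$ for some $w_B$. The factor is $1$, because $|K|=|L|$ gives $B_1(1,1)=B_2(1,1)\ne0$. Put $A_2:=z^{w-w_B}A_1^*$. The assertions about lowest rows follow from $X_{ab}\row0=[n_a]$.
\end{proof}

Let $H_A$ and $H_B$ be the heights of $\conv(A_a)$ and $\conv(B_b)$, so that $H=H_A+H_B$. Note that $\conv(X_{ab})$ contains $\conv(A_a)$ and $\conv(B_b)$. Put
\[
 D:=B_1-B_2\neq0,\qquad U_a:=X_{a1}-X_{a2}=A_aD,
\]
where the differences are differences of polynomials, and let $h$ be the order of $D$. Since $D=-z^{w_B}D^*$, we have $1\le h\le H_B/2$.

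\paragraph{Boundary words.}
Let $[\Lambda_{ab}(j),\,R_{ab}(j)+n_a-1]$ be the section of $\conv(X_{ab})$ at level $j\in[0,H]$. The function $\Lambda_{ab}$ is convex, $R_{ab}$ is concave, and both vanish at $0$. For integers $j$ put $\lambda_{ab}(j):=\lceil\Lambda_{ab}(j)\rceil$ and $r_{ab}(j):=\lfloor R_{ab}(j)\rfloor$. Then, even if the row is empty,
\begin{equation}\label{eq:row}
 (1-x)\,X_{ab}\row j=x^{\lambda_{ab}(j)}-x^{r_{ab}(j)+n_a}.
\end{equation}
In particular, if $\lambda_{a1}(j),\lambda_{a2}(j)\in\{l,l+1\}$ and $r_{a1}(j),r_{a2}(j)\in\{s,s+1\}$, then
\begin{equation}\label{eq:U}
 U_a\row j=\bigl(\lambda_{a2}(j)-\lambda_{a1}(j)\bigr)x^{l}-\bigl(r_{a2}(j)-r_{a1}(j)\bigr)x^{s+n_a}.
\end{equation}

We regard each of the eight functions $f=\lambda_{ab},r_{ab}$ as a \emph{word}, whose \emph{letter} at position $j$ is $f(j)-f(j-1)$. The \emph{window} $[j,j+d]$ has \emph{length} $d$ and \emph{weight} $f(j+d)-f(j)$.

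\begin{lemma}\label{lem:conv}
\begin{enumerate}[(a)]
\item Consider two windows of equal length in the same word. In $\lambda_{ab}$ the later one weighs at least as much as the earlier one minus $1$. In $r_{ab}$ the later one weighs at most as much as the earlier one plus $1$.
\item The word $r_{\bar a\bar b}$ is the reverse of $\lambda_{ab}$. If $j+j'+d\le H$, then the weight of $[j,j+d]$ in $\lambda_{ab}$ exceeds the weight of $[j',j'+d]$ in $r_{\bar a\bar b}$ by at most $1$.
\item For all indices, $\lambda_{ab}(j)\le r_{ab'}(j)+n_a$. If $j\le H_B$, then $\lambda_{ab}(j)\le r_{a'b'}(j)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The increments of $\Lambda_{ab}$ over the two windows are in increasing order, and rounding changes each of them by less than $1$. The case of $R_{ab}$ is analogous.

(b): The first claim follows from $X_{\bar a\bar b}=w-X_{ab}$. For the second, apply (a) to the windows $[j,j+d]$ and $[H-j'-d,H-j']$ of $\lambda_{ab}$.

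(c): All four polygons contain $[o,w]$, which gives the first inequality. By Lemma~\ref{lem:factor}, $B_1$ and $B_2$ have the same highest row, and it is as long as their lowest row. If $u$ is its left endpoint, then $\conv(X_{ab})$ contains the parallelogram $[o,(n_a-1,0)]+[o,u]$. Hence $\Lambda_{ab}(j)\le ju_1/H_B\le R_{a'b'}(j)$ for $j\le H_B$.
\end{proof}

We shall use one more symmetry. Apply the map $(u_1,u_2)\mapsto(u_2-u_1,u_2)$, translate the sets so that their lowest rows again begin at $o$, and exchange $K$ with $L$. We call this \emph{mirroring}. It preserves the conclusions of Lemma~\ref{lem:coord} and replaces $\lambda_{ab}(j)$ by $j-r_{a\bar b}(j)$ and $r_{ab}(j)$ by $j-\lambda_{a\bar b}(j)$.

\paragraph{The first difference.}

\begin{lemma}\label{lem:two}
Let $W_1,W_2\in\Q[x^{\pm1}]$ have at most two terms each, and let $[m]W_2=[n]W_1\ne0$. Then, for some $\gamma\ne0$ and $l\in\Z$, one of the following holds:
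\begin{enumerate}[(i)]
\item $W_a=\gamma x^l(1-x^{n_a})$ for $a=1,2$;
\item $n=2m$, $W_1=\gamma x^l$ and $W_2=\gamma x^l(1+x^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W_1$ is a monomial, then $[n]/[m]$ is a polynomial with at most two terms, and (ii) holds. Otherwise $W_1$ and $W_2$ are binomials with the same lowest term and the same highest coefficient, and their degrees differ by $n-m$. So $W_1(1)=W_2(1)$, and $mW_2(1)=nW_1(1)$ shows that this value is zero. Thus $W_a=\gamma x^l(1-x^{d_a})$ with $d_2-d_1=n-m$. Differentiating at $1$ gives $md_2=nd_1$, so $d_a=n_a$.
\end{proof}

\begin{lemma}\label{lem:first}
After possibly exchanging $K$ and $L$, there is $p\in\Z$ such that, for all indices:
\begin{enumerate}[(a)]
\item $\lambda_{a1}(h)=r_{a1}(h)=p$ and $\lambda_{a2}(h)=r_{a2}(h)=p+1$.
\item For $j<h$, the numbers $\lambda_{ab}(j)$ and $r_{ab}(j)$ do not depend on $b$, and $\lambda_{ab}(j)-r_{a'b}(j)\in\{0,1\}$.
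\item All letters of the eight words are $0$ or $1$.
\item A window of length $h$ has weight $p$ or $p+1$ in $\lambda_{a2}$ and in $r_{a1}$, weight at least $p-1$ in $\lambda_{a1}$, and weight at most $p+2$ in $r_{a2}$.
\item $\lambda_{a1}(j)<r_{a2}(j)+n_a$ for $h\le j\le H-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coord}(b), the four left boundaries have the same edges of slope less than $0$, of total height $H_-$ say, and the same edges of slope greater than $1$, of total height $H_+$. So the $\Lambda_{ab}$ coincide on $[0,H_-]$, differ by integer constants on $[H-H_+,H]$, and have slopes in $[0,1]$ in between. The same holds for the $R_{ab}$, with $H_-$ and $H_+$ exchanged. Therefore, at each position, the four letters of the $\lambda_{ab}$ are all equal or all in $\{0,1\}$, and likewise for the $r_{ab}$.

(a): Below level $h$ the sets $X_{a1}$ and $X_{a2}$ have the same rows. They have the same values of $\lambda$ and $r$ there; for empty rows this follows from Lemma~\ref{lem:conv}(c). So at level $h$ these values differ by at most $1$, and $U_a\row h$ has the form \eqref{eq:U}. From $U_a=A_aD$ we get $[m]U_2\row h=[n]U_1\row h\neq0$. In case (ii) of Lemma~\ref{lem:two} we would have
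\[
 \max_b\lambda_{2b}(h)-\min_br_{2b}(h)=n-m+1\ge2,
\]
contrary to Lemma~\ref{lem:conv}(c). So case (i) holds, and this is (a).

(b): Let $\theta$ be the slope of the left boundary of $\conv(B_2)$ between the levels $h-1$ and $h$. Its left edges of slope at most $\theta$ have total height at least $h$. Those of slope at least $\theta$ have total height at least $H_B-h+1>h$. The right edges of $\conv(B_1)$ are translates of the left edges of $\conv(B_2)$. Hence, on $[0,h]$, the slopes of $\Lambda_{a2}$ are at most $\theta$ and the slopes of $R_{a'1}$ are at least $\theta$. For $j<h$, (a) now gives
\[
 \Lambda_{a2}(j)>p-(h-j)\theta,\qquad R_{a'1}(j)<p+1-(h-j)\theta.
\]
So $r_{a'1}(j)\le\lambda_{a2}(j)$. Lemma~\ref{lem:conv}(c) gives the other bound.

(c): By (a) we have $H_-<h\le H/2$. If $H_->0$, then $\lambda_{ab}(H_-)<0\le r_{ab}(H_-)$, contrary to (b). So $H_-=0$, and mirroring gives $H_+=0$.

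(d): Compare with the windows $[0,h]$, using Lemma~\ref{lem:conv}(a) and (b).

(e): The function $G_a:=R_{a2}+n_a-1-\Lambda_{a1}$ is concave, $G_a(h)\ge n_a$ by (a), and $G_a(H-h)=G_{\bar a}(h)$. So $G_a\ge1$ on $[h,H-h]$.
\end{proof}

Mirroring preserves the normalization in (a). The next lemma is our main tool: an irregularity at level $j$ forces a definite difference between the sets at level $j+h$. Put $\zeta:=e^{2\pi\sqrt{-1}/n}$, and note that $[n]$ vanishes at $\zeta$ while $[m]$ does not.

\begin{lemma}\label{lem:prop}
\begin{enumerate}[(a)]
\item Let $S_1,S_2$ be polynomials of order zero with $S_a\row0=[n_a]$, and put $E_b:=S_1X_{2b}-S_2X_{1b}$. If $E_1=O(y^j)$, then $E_1\row j=E_2\row j$ and
\[
 S_1U_2-S_2U_1=x^p(1-x)\,E_1\row j\,y^{j+h}+O(y^{j+h+1}).
\]
\item If all rows of $X_{21}$ below level $j$ vanish at $x=\zeta$, then $U_2\row{j+h}(\zeta)=\zeta^p(1-\zeta)\,X_{21}\row j(\zeta)$.
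\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first}(a), $U_a\row h=x^p(1-x)[n_a]$, and so $D\row h=x^p(1-x)B_b\row0$. For (a), use $E_b=CB_b$ and $S_1U_2-S_2U_1=CD$, where $C:=S_1A_2-S_2A_1$. For (b), put $x=\zeta$ in the identity $X_{11}U_2=X_{21}U_1$ and compare the lowest rows.
\end{proof}

\section{Determination of the tile}\label{sec:tile}

Call a level $j$ \emph{regular} if, for each $b$, the four numbers $\lambda_{1b}(j)$, $r_{1b}(j)$, $\lambda_{2b}(j)$, $r_{2b}(j)$ coincide. We denote their common value by $t_b(j)$. The levels $0$ and $h$ are regular, and the level $H$ is not. Let $N$ be the first level that is not regular. Then $t_1$ and $t_2$ are words with $N-1$ letters. The lowest $N$ rows of $X_{11}$ have $m$ points each and the highest $N$ rows have $n$ points each, so
\begin{equation}\label{eq:H}
 H\ge2N-1.
\end{equation}
In this section we use Lemma~\ref{lem:prop}(a) with $S_a=[n_a]$. Thus $E_b=[m]X_{2b}-[n]X_{1b}=O(y^N)$.

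\begin{lemma}\label{lem:Nh}
We have $N>h$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\lambda_{2b}(j)=r_{2b}(j)$ for all $j<h$.} Otherwise let $j$ be the first exception. By Lemma~\ref{lem:first}(b), $\lambda_{2b}(j)=r_{2b}(j)+1$. Put $s:=p+\lambda_{2b}(j)$. The rows of $X_{21}$ below level $j$ vanish at $\zeta$, and row $j$ takes the value $-\zeta^{s-p-1}$. By Lemma~\ref{lem:prop}(b) and \eqref{eq:row}, the values at level $j+h$ satisfy
\[
 \zeta^{\lambda_{21}-s}-\zeta^{r_{21}-s}-\zeta^{\lambda_{22}-s}+\zeta^{r_{22}-s}=2-\zeta-\zeta^{-1}.
\]
Since $j+h\le H_B$, Lemmas~\ref{lem:first}(d) and~\ref{lem:conv}(c) show that all four exponents lie in $\{-1,0,1\}$ and that $r_{21}\le s\le\lambda_{22}$. Comparing real parts gives $r_{21}=s-1$ and $\lambda_{22}=s+1$. This contradicts Lemma~\ref{lem:conv}(c).

\smallskip
For $j<h$ write $t(j):=\lambda_{2b}(j)=r_{2b}(j)$. Assume that $N<h$, and put $t:=t(N)$. By Lemma~\ref{lem:first}(b) we may assume, after mirroring, that $\lambda_{1b}(N)=t+1$ and $r_{1b}(N)=t$. In particular,
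\begin{equation}\label{eq:gap}
 \Lambda_{11}(N)>t.
\end{equation}
We have $E_1\row N=x^t[n]$. So row $N$ of $[m]A_2-[n]A_1$ has its lowest term at $x^t$. Row $N$ of $A_1$ involves only exponents greater than $t$, by \eqref{eq:gap}. Hence $Q:=(t,N)$ lies in $\conv(A_2)$.

\smallskip
\emph{Step 2: $r_{21}(N+h)=p+t$.} Put $s:=p+t$. By Lemma~\ref{lem:prop}(a),
\[
 [m]\,U_2\row{N+h}=[n]\bigl(U_1\row{N+h}+x^s-x^{s+1}\bigr).
\]
At level $N+h$, Lemma~\ref{lem:first}(d) gives $\lambda_{11}\ge s$, $\lambda_{12}\ge s+1$ and $\lambda_{22},r_{21}\in\{s,s+1\}$. So the lowest term of the right side is a positive multiple of $x^s$. The row of $X_{22}$ is nonempty by Lemma~\ref{lem:conv}(c), so $\lambda_{21}=s$ and $\lambda_{22}=s+1$. Evaluating at $\zeta$ gives $\zeta^s+\zeta^{r_{22}}=\zeta^{s+1}+\zeta^{r_{21}}$. This excludes $r_{21}=s+1$.

\smallskip
\emph{Step 3: a narrow strip.} Let $\theta$ be the slope of $\Lambda_{22}$ on $[h-1,h]$. Put $\xi(u):=u_1-\theta u_2$ and $P:=(p,h)$. Since $\Lambda_{22}(h)>p$, we have $\xi>\xi(P)$ on $\conv(X_{22})$, which contains $o$ and $Q$. Also $t<\Lambda_{11}(N)\le Np/h$ by convexity. Hence
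\begin{equation}\label{eq:xi}
 \xi(P)<\xi(Q)<\tfrac Nh\,\xi(P)<0.
\end{equation}
Let $v$ be the lowest vertex of $\conv(A_2)$ that minimizes $\xi$. Its level is at least $N$. Indeed, otherwise $v\in X_{21}$ lies at a regular level, so $\Lambda_{11}(v_2)\le v_1$. Together with $\Lambda_{11}(h)\le p$ and $\xi(v),\xi(P)\le\xi(Q)$, convexity would give $\Lambda_{11}(N)\le t$.

So the left edges of $\conv(A_2)$ of slope less than $\theta$ have total height at least $N$. For $\conv(X_{22})$ this total is at most $h-1$, so for $\conv(B_2)$ it is at most $h-1-N$. Consequently the right edges of $\conv(B_1)$ of slope at least $\theta$ have total height greater than $N+h$. Thus $R_{21}(j)-\theta j$ is nondecreasing on $[0,N+h]$. By Step~2,
\begin{equation}\label{eq:strip}
 \xi(P)<\xi\bigl(t(j),j\bigr)<\xi(P)+\xi(Q)+1\qquad(0\le j<h).
\end{equation}

Let $i$ be the least positive integer with $\xi(iQ)\le\xi(P)$. By \eqref{eq:xi}, $i\ge2$ and $(i-1)N<h$. Since $\xi(P)+\xi(Q)<\xi(iQ)\le\xi(P)$, the inequalities \eqref{eq:strip} show that $iN\ge h$; otherwise $iQ$ and $(t(iN),iN)$ would be at a distance strictly between $0$ and $1$. So $u:=iQ-P$ has a level $j\in[0,N)$. As $\xi(u)>\xi(Q)$, \eqref{eq:strip} gives $u_1\ge t(j)\ge\Lambda_{11}(j)$. Finally, $iN=j+h$ and $i\ge2$, so convexity yields
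\[
 \Lambda_{11}(N)\le\frac{\Lambda_{11}(j)+\Lambda_{11}(h)}i\le\frac{u_1+p}i=t.
\]
This contradicts \eqref{eq:gap}. As $N\neq h$, the lemma follows.
\end{proof}

Put $\eps(j):=t_2(j)-t_1(j)$ for $j<N$. By Lemma~\ref{lem:conv}(b) and \eqref{eq:H}, a window of $t_1$ and a window of $t_2$ of equal length differ in weight by at most $1$. Applying this to $[0,j]$ and $[h,j]$, we see that $\eps$ takes only the values $0$ and $1$.

\begin{lemma}\label{lem:N}
We have $H_A\ge N$ and $t_1(N-1)=t_2(N-1)=:c$. The letters $\sigma_a$ of $\lambda_{ab}$ and $\tau_a$ of $r_{ab}$ at position $N$ do not depend on $b$. For at least one $a$ we have $\sigma_a=0$ and $\tau_a=1$.
\end{lemma}

\begin{proof}
Denote the letters at position $N$ by $\sigma_{ab}$ and $\tau_{ab}$. Then
\[
 X_{ab}\row N=x^{t_b(N-1)}\bigl([n_a]-\sigma_{ab}+\tau_{ab}x^{n_a}\bigr).
\]
Starting at the exponent $t_b(N-1)$, the coefficients of $E_b\row N$ are therefore
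\[
 \alpha_b:=\sigma_{1b}-\sigma_{2b},\qquad\beta_b:=\sigma_{1b}-\tau_{1b},\qquad\gamma_b:=\tau_{2b}-\tau_{1b},
\]
repeated $m$, $n-m$ and $m$ times, respectively. They all vanish only if the four letters are equal. By Lemma~\ref{lem:prop}(a), $E_1\row N=E_2\row N$, and this row is nonzero because $N$ is not regular. So $[m]A_2-[n]A_1$ has order $N$, and $H_A\ge N$.

\smallskip
\emph{Case 1: $\eps(N-1)=1$.} We derive a contradiction. Put $t:=t_1(N-1)$. The two coefficient sequences are offset by one place, so $\alpha_1=\gamma_2=0$. If $m\ge2$, the coefficients of $x^{t+1}$, $x^{t+m}$ and $x^{t+m+n-1}$ give $\alpha_2=\beta_1=\gamma_1=0$, which is impossible. So $m=1$. Now $\beta_1=\alpha_2$ and $\gamma_1=\beta_2$, and $\beta_1=\beta_2$ if $n\ge3$. Mirroring exchanges $\beta_1$ and $\beta_2$, so we may assume $\beta_1\ne0$.

If $\beta_1=1$, then $\tau_{11}=0$ and $\sigma_{12}=1$. This gives $\lambda_{12}(N)=r_{11}(N)+2$, contrary to Lemma~\ref{lem:conv}(c). So $\beta_1=-1$, which means $\sigma_{11}=\sigma_{21}=\sigma_{12}=0$ and $\tau_{11}=\sigma_{22}=1$. In particular,
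\begin{equation}\label{eq:thick}
 \lambda_{21}(N)=t,\qquad\lambda_{22}(N)=t+2.
\end{equation}

Suppose that $H_B<N$. Then each vertex $u$ of $\conv(B_1)$ is the only point in its row of $X_{11}$. So $u+(1,0)$ lies to the right of the segment $[o,w_B]$, which is contained in both polygons $\conv(B_b)$. By convexity, the left boundary of $\conv(B_2)$ is nowhere more than $1$ to the right of the left boundary of $\conv(B_1)$. Adding $\conv(A_2)$ gives $\Lambda_{22}\le\Lambda_{21}+1$, contrary to \eqref{eq:thick}.

So $H_B\ge N$, and Lemma~\ref{lem:conv}(c) gives $\tau_{21}=1$. Then $\beta_2=\gamma_1=0\neq\beta_1$, whence $n=2$ and $\tau_{22}=\tau_{12}=0$. Thus
\[
 X_{21}\row N=x^t+x^{t+1}+x^{t+2},\qquad X_{22}\row N=x^{t+2}.
\]
It follows that $U_2(1,y)$, and hence $D(1,y)$, has order $N$. From $D=-z^{w_B}D^*$ we get $H_B\ge2N>N+h$. By Lemma~\ref{lem:prop}(b), $U_2\row{N+h}(-1)=2(-1)^{p+t}$. So at level $N+h$ both rows have odd length, and $r_{21}\equiv\lambda_{22}\equiv p+t+1\pmod2$. Lemma~\ref{lem:first}(d) gives $r_{21}\le p+t+2\le\lambda_{22}$. Hence $\lambda_{22}\ge r_{21}+2$, contrary to Lemma~\ref{lem:conv}(c).

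\smallskip
\emph{Case 2: $\eps(N-1)=0$.} Now $(\alpha_b,\beta_b,\gamma_b)$ is nonzero and independent of $b$, and it determines the four letters. The window $[h,N]$ has weight $c+\sigma_a-p$ in $\lambda_{a1}$ and weight $c+\tau_{\bar a}-p-1$ in $r_{\bar a2}$. Since $N+h\le H$, Lemma~\ref{lem:conv}(b) gives $\sigma_a\le\tau_{\bar a}$. If $\tau_a\le\sigma_a$ held for both $a$, all four letters would be equal. So $\sigma_a<\tau_a$ for some $a$.
\end{proof}

In the next lemma, exponents on letters and words denote repetition.

\begin{lemma}\label{lem:tile}
After possibly mirroring, we have $p=0$, $N=2k+1$ for some $k\in\N$, and one of the following holds:
\begin{align*}
 &\text{Type I:}&&h=k\ge2,&&t_1=0^k\,1\,0^{k-1},&&t_2=0^{k-1}\,1\,0^k;\\
 &\text{Type II:}&&h=1,&&t_1=(01)^k,&&t_2=(10)^k.
\end{align*}
\end{lemma}

\begin{proof}
Fix $a_0$ with $\sigma_{a_0}=0$ and $\tau_{a_0}=1$.

\smallskip
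\emph{Step 1: $\eps$ vanishes on $[N-h,N-1]$.} Put $d:=N-h$. The window $[h,N]$ has weight $c-p-1$ in $\lambda_{a_02}$ and weight $c-p+1$ in $r_{a_01}$. By Lemma~\ref{lem:conv}(a), windows of length $d$ weigh at most $c-p$ in $t_2$ and at least $c-p$ in $t_1$. So $\eps(j+d)\le\eps(j)=0$ for $j<h$. Since $\eps(h)=1$, we also get $N>2h$.

\smallskip
\emph{Step 2: the rows at level $N+h$.} Let $e$ be the last level with $\eps(e)=1$. By Step~1, $e+h<N$, and the window $[e,e+h]$ is heavier in $t_1$ than in $t_2$. By Lemma~\ref{lem:first}(d), the two weights are $p+1$ and $p$. Compare these windows with $[N,N+h]$, using Lemma~\ref{lem:conv}(a), (b) and $N+e+h\le H$. We find that $[N,N+h]$ has weight $p$ or $p+1$ in $\lambda_{a1}$ and $r_{a2}$. By Lemma~\ref{lem:first}(d), the same holds in the other four words.

Put $W_a:=U_a\row{N+h}-x^p(1-x)X_{a1}\row N$. Lemma~\ref{lem:prop}(a) says that $[m]W_2=[n]W_1$. By \eqref{eq:U},
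\[
 W_a=x^{p+c}\bigl((\delta_a-1)x^{\sigma_a}+(1-\delta'_a)x^{\tau_a+n_a}\bigr),
\]
where $\delta_a:=\lambda_{a2}-\lambda_{a1}\le1$ and $\delta_a':=r_{a2}-r_{a1}\le1$ are taken at level $N+h$. Case (i) of Lemma~\ref{lem:two} would make level $N$ regular, and the signs exclude case (ii). So $W_{a_0}=0$ and $\delta_{a_0}=\delta'_{a_0}=1$. Thus the window $[N-1,N+h]$ has weight $p$ in $\lambda_{a_01}$ and weight $p+2$ in $r_{a_02}$.

\smallskip
\emph{Step 3: periodicity.} By Step~2 and Lemma~\ref{lem:conv}(a), windows of length $h+1$ weigh at most $p+1$ in $t_1$ and at least $p+1$ in $t_2$. So $\eps$ is nondecreasing along each residue class modulo $h+1$. By Step~1 it vanishes on $h$ of these classes. The remaining class, that of $N-1-h$, must contain $h$, and $\eps=1$ on it. Hence all windows of length $h+1$ in $t_1$ and $t_2$ have weight $p+1$, and
\[
 t_1=\omega\,01\,\omega\,01\cdots\omega,\qquad t_2=\omega\,10\,\omega\,10\cdots\omega,
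\]
where $\omega$ is a word of $h-1$ letters that occurs at least twice. For $h=1$ this is Type~II.

Let $h\ge2$. After mirroring we may assume that $\omega$ ends with $0$. Then $[N-2,N+h]$ has weight $p$ in $\lambda_{a_01}$, so every window of length $h+2$ in $t_1$ weighs at most $p+1$. The weight of such a window is $p+1$ plus its first letter. So the first $N-h-2$ letters of $t_1$ are $0$. This forces $\omega=0^{h-1}$ and $N=2h+1$, which is Type~I.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Put $T_b:=\sum_{j<N}x^{t_b(j)}y^j$. In both types $t_2$ is the reverse of $t_1$, so $T_2=z^{(c,N-1)}T_1^*$. Moreover, the first $h$ letters of $t_1$ have sum $0$ and its last $h$ letters have sum $1$. Put $\eps(N):=0$ and $J:=\lceil H/2\rceil$. By \eqref{eq:H}, $N\le J$ and $J+N-1\le H$.

\begin{lemma}\label{lem:pattern}
Up to position $J$, the eight words follow the pattern
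\[
 \lambda_{ab}=t_b\,\sigma_a^{(1)}\,t_b\,\sigma_a^{(2)}\,t_b\cdots,\qquad r_{ab}=t_b\,\tau_a^{(1)}\,t_b\,\tau_a^{(2)}\,t_b\cdots,
\]
where the \emph{separators} $\sigma_a^{(i)},\tau_a^{(i)}\in\{0,1\}$ do not depend on $b$. The rows of $X_{ab}$ at the levels $iN\le J$ are nonempty.
\end{lemma}

\begin{proof}
The last claim follows from the first and Lemma~\ref{lem:first}(e). By Lemma~\ref{lem:N}, the pattern holds up to position $N$. Assume that it holds up to $qN\le J$. We extend it up to $\min\{(q+1)N,J\}$. Put
\[
 l_a:=\sum_{i=1}^q\sigma_a^{(i)},\qquad s_a:=\sum_{i=1}^q\tau_a^{(i)},
\]
so that $\lambda_{ab}(qN)=qc+l_a$ and $r_{ab}(qN)=qc+s_a$. By Lemma~\ref{lem:first}(e), $l_a<s_a+n_a$.

\smallskip
\emph{Step 1: if $V_a=\alpha_ax^{l_a}+\beta_ax^{s_a+n_a}$ and $[m]V_2=[n]V_1$, then all $\alpha_a,\beta_a$ vanish.} A window of length $h+1$ ending with a separator $1$ has weight $2$ in $\lambda_{a1}$. One ending with a separator $0$ has weight $0$ in $r_{\bar a2}$. Since $2J-2\le H$, Lemma~\ref{lem:conv}(b) shows that they cannot both occur. Thus
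\begin{equation}\label{eq:sep}
 l_a=0\quad\text{or}\quad s_{\bar a}=q\qquad(a=1,2).
\end{equation}
Case (i) of Lemma~\ref{lem:two} would give $l_1=s_1=l_2=s_2$. By Lemma~\ref{lem:N} this number would lie strictly between $0$ and $q$, contrary to \eqref{eq:sep}. Case (ii) would give $l_2=s_2+m$, hence $l_2>0$ and $s_2<q$, and then $s_1=q$ and $l_1=0$. The exponent of the monomial $V_1$ would be $0$ or $q+m$, whereas it has to be $l_2$. So $V_1=V_2=0$.

\smallskip
\emph{Step 2: the equations.} We use Lemma~\ref{lem:prop}(a) with
\[
 S_a:=\sum_{i=0}^qX_{a1}\row{iN}\,y^{iN},\qquad\text{and we put}\qquad W_a:=U_a-S_a(T_1-T_2).
\]
Suppose that the pattern holds before position $j$, where $qN<j\le(q+1)N$. Then $X_{ab}-S_aT_b=O(y^j)$, so $E_1$ and $W_a$ are $O(y^j)$. We have $S_1U_2-S_2U_1=S_1W_2-S_2W_1$ and $S_a=[n_a]+O(y^N)$, with $N>h$. Therefore
\begin{align}
 [m]W_2\row i-[n]W_1\row i&=0\qquad(j\le i<j+h),\label{eq:hom}\\
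 [m]W_2\row{j+h}-[n]W_1\row{j+h}&=(1-x)E_1\row j.\label{eq:inhom}
\end{align}
Let $i=qN+\rho$ with $j\le i<j+h$ and $\rho\le N$. We claim:
\begin{itemize}
\item[$(\ast)$] If the window $[qN,i]$ has weight $t_1(\rho-1)$ or $t_1(\rho-1)+1$ in each of the eight words, then $\lambda_{a2}(i)-\lambda_{a1}(i)=r_{a2}(i)-r_{a1}(i)=\eps(\rho)$.
\end{itemize}
Indeed, row $i$ of $S_a(T_1-T_2)$ is $\eps(\rho)\,x^{qc+t_1(\rho-1)}(x^{l_a}-x^{s_a+n_a})$. By \eqref{eq:U}, the rows $W_a\row i$ have the form in Step~1, up to a common monomial factor. Now $(\ast)$ follows from \eqref{eq:hom}. The hypothesis of $(\ast)$ is automatic if $i=j$ and $\eps(\rho-1)=0$. In particular, once the pattern holds before position $(q+1)N$, the next separators are independent of $b$.

\smallskip
\emph{Step 3: Type I.} Every window of length $h$ weighs at most $1$. For $\lambda_{a2}$ and $r_{a1}$ this is Lemma~\ref{lem:first}(d). For $r_{a2}$ it follows from Lemma~\ref{lem:conv}(a), because the word begins with $t_2$ and $[h,2h]$ has weight $0$. For $\lambda_{a1}$ it follows by reversal.

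So $(\ast)$ applies with $j=qN+1$ to all $\rho\le h$. The case $\rho=h$ shows that the words with $b=1$ continue with $0^h$. Hence those with $b=2$ continue with $0^{h-1}1$. At $\rho=h+1$ the words with $b=2$ have the letter $0$, since $h\ge2$, and $(\ast)$ with $j=i$ gives the letter $1$ for $b=1$. At $\rho=h+2,\ldots,2h$ the words with $b=1$ have the letter $0$, and $(\ast)$ gives the letter $0$ for $b=2$.

\smallskip
\emph{Step 4: Type II.} Let the pattern hold before position $j=qN+\rho\le J$. For odd $\rho$ it extends by $(\ast)$. Let $\rho$ be even. The pattern prescribes the letter $1$ for $b=1$ and the letter $0$ for $b=2$. Let $\alpha_a,\beta_a,\gamma_a,\delta_a\in\{0,1\}$ indicate a wrong letter at position $j$ in $\lambda_{a1},\lambda_{a2},r_{a1},r_{a2}$, respectively. We must show that they all vanish. Divide all rows by $x^{qc+t_1(\rho-1)}$. Then
\[
 V_a:=W_a\row j=\alpha_ax^{l_a}+\beta_ax^{l_a+1}-\gamma_ax^{s_a+n_a}-\delta_ax^{s_a+n_a+1},
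\]
and \eqref{eq:hom} reads $(1-x^m)V_2=(1-x^n)V_1$.

A wrong letter creates consecutive letters $00$ if $b=1$, and $11$ if $b=2$. A separator $0$ creates $00$ and a separator $1$ creates $11$, for either $b$. Since $2j-2\le H$, Lemma~\ref{lem:conv}(a) and (b) give
\begin{equation}\label{eq:impl}
 \alpha_a=1\Rightarrow l_a=0,\qquad\delta_a=1\Rightarrow s_a=q,\qquad\beta_a=1\Rightarrow(s_{\bar a}=q\text{ and }\gamma_{\bar a}=0).
\end{equation}

Suppose first that all $\alpha_a$ and $\delta_a$ vanish. If $V_2\ne0$, then $V_2$ has two terms by Lemma~\ref{lem:two}. So $\beta_2=\gamma_2=1$, and \eqref{eq:impl} gives $V_1=0$, which is absurd. Thus $V_1=V_2=0$, and $\beta_a=\gamma_a$. If both were $1$, we would have $l_a+1=s_a+n_a$ and so $\lambda_{a2}(j)>r_{a1}(j)+n_a$, contrary to Lemma~\ref{lem:conv}(c). Hence all letters are correct.

Mirroring preserves Type~II and exchanges $\alpha_a$ with $\delta_a$. So it remains to exclude the case that some $\alpha_a$ is $1$. Then $V_a$ has the lowest term $1$, hence so does $V_{\bar a}$. This means $\alpha_1=\alpha_2=1$ and $l_1=l_2=0$.

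If $\beta_2=0$, then $V_2\equiv1$ and $V_1\equiv1-x^m$ modulo $x^n$. So $s_1=0$, $\gamma_1=1$ and $\beta_1=0$, and $\delta_1=0$ by \eqref{eq:impl}. Thus $V_1=1-x^m$ and $V_2=1-x^n$, which gives $s_2=0$. But $s_1=s_2=0$ contradicts Lemma~\ref{lem:N}.

So $\beta_2=1$. By \eqref{eq:impl}, $V_1=1+\beta_1x-\delta_1x^{q+m+1}$, while $V_2\equiv1+x$ modulo $x^n$. Comparing the coefficients of $x^m$ gives $m=1$ and $\beta_1=0$. Now $V_2=[n]V_1\equiv[n]$ modulo $x^3$, and the coefficient of $x^2$ in $V_2$ is not positive. So $n=2$, and $\gamma_2=0$ if $s_2=0$.

At level $j$ the rows of $X_{11},X_{12},X_{21},X_{22}$ therefore begin at $0,1,0,2$, and all of them contain $2$. It follows that $E_1\row j\equiv1-(1+x)=-x$ modulo $x^3$. Let $\sigma_{ab}$ be the letter of $\lambda_{ab}$ at position $j+1$, and put $e:=\eps(\rho+1)$. Right endpoints do not decrease, so modulo $x^3$ we have
\[
 W_1\row{j+1}\equiv(1-\sigma_{11})+(\sigma_{12}-e)x,\qquad W_2\row{j+1}\equiv(1-\sigma_{21})+(1-e)x+\sigma_{22}x^2.
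\]
By \eqref{eq:inhom}, $W_2\row{j+1}-(1+x)W_1\row{j+1}\equiv-x+x^2$. The coefficient of $x$ gives $\sigma_{11}=0$ and $\sigma_{12}=1$. The coefficient of $x^2$ then gives $\sigma_{22}+e=2$. So $e=1$, which requires $\rho+1<N$ and thus $k\ge2$. Now $\lambda_{11}$ has the letters $000$ at the positions $j-1,j,j+1$ and the letters $101$ at the positions $2,3,4$. This contradicts Lemma~\ref{lem:conv}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We only have to prove (i)\,$\Rightarrow$\,(ii). Since $-S$ is $k$-admissible whenever $S$ is, statement (ii) is unaffected by exchanging $K$ with $L$ and by the other normalizations made above.

Define $S_a$ as in the proof of Lemma~\ref{lem:pattern}, with $q=\lfloor J/N\rfloor$. Then $X_{ab}-S_aT_b=O(y^{J+1})$. Put $F:=B_1T_2-B_2T_1$, so that $A_1F=KT_2-LT_1=O(y^{J+1})$. We have $F=-z^{w_B+(c,N-1)}F^*$. So a nonzero $F$ would have order at most $(H_B+N-1)/2$, which is less than $H/2$ because $H_A\ge N$. Hence $F=0$, that is, $KT_2=LT_1$.

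Let $f_1:=(0,1)$, $f_2:=(1,k+1)$ in Type~I, and $f_1:=(1,2)$, $f_2:=(0,1)$ in Type~II. This is a basis of $\Z^2$, and
\[
 T_1=\{0,\ldots,k\}f_1\cup\bigl(f_2+\{0,\ldots,k-1\}f_1\bigr).
\]
In the variables $z^{f_1}$ and $z^{f_2}$, the polynomial $T_1$ has degree one in $z^{f_2}$ and coprime coefficients. So it is irreducible, and it does not divide $T_2$. Therefore $K=ST_1$ and $L=ST_2$ for a polynomial $S$ of order $0$ and height $M:=H-N+1$.

Both $S-S_1$ and $z^{w-(c,N-1)}S^*-S_2$ are $O(y^{J+1})$; for the latter, use $X_{22}=z^wK^*$. So for $0\le j\le J$, the rows $S\row j$ and $S\row{M-j}$ are nonempty sets of consecutive points if $N\mid j$, and they are zero otherwise. The ranges $[0,J]$ and $[M-J,M]$ cover $[0,M]$ and share at least $N$ consecutive levels. They therefore share a multiple of $N$, and this forces $N\mid M$. Thus $S$ is a subset of $\Z\times N\Z$ with a nonempty row of consecutive points at each of the levels $0,N,\ldots,M$. We have $K=S\oplus T_1$, and $L$ is a translate of $S\oplus(-T_1)$.

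The words $\lambda_{11}$ and $r_{11}$ now consist entirely of copies of $t_1$ and separators. A window of length $h+1$ that ends with a separator $\sigma$ has weight $1+\sigma$, and one that begins with it has weight $\sigma$. By Lemma~\ref{lem:conv}(a), the separators are nondecreasing in $\lambda_{11}$ and nonincreasing in $r_{11}$. Hence $S$ is $(\Z\times N\Z)$-convex, and the edges of $\conv(S)$ are parallel to $(1,0)$, $(c,N)$ or $(c+1,N)$. Its extreme rows have $m$ and $n$ points, so $S$ is two-dimensional and not centrally symmetric.

Finally, $c=1$ in Type~I and $c=k$ in Type~II. In both cases $(k+1)f_1-f_2$, $kf_1+f_2$ and their difference are, up to signs and order, the vectors $(1,0)$, $(c,N)$ and $(c+1,N)$. So the linear map sending $f_1,f_2$ to the standard basis takes $T_1$ to $T(k)$, $\Z\times N\Z$ to $\bL(k)$, and $S$ to a $k$-admissible set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:constr}]
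By Theorem~\ref{thm:main}, $K=S\oplus T$ and $L$ is a translate of $S\oplus(-T)$ or of $(-S)\oplus T$. After exchanging the names of the summands if necessary, $L=(S\oplus(-T))+u$. Now replace $S$ and $T$ by $S+u/2$ and $T-u/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
Suppose that $L$ is lattice-convex and nontrivially homometric to $K$. By Theorem~\ref{thm:main} we may assume $K=S\oplus T(k)$ and $L=S\oplus(-T(k))$. Then $|K|=(2k+1)|S|$ with $|S|\ge3$. In cyclic order, the possible edge directions of $\conv(K)$ are
\[
 (k+1,-1),\quad(1,0),\quad(k,1),\quad(0,1),\quad(-1,2),\quad(-1,1).
\]
They belong alternately to $S$ and to $T(k)$. In each of the three directions of $T(k)$, its opposite faces have different lengths. The same holds for $S$: the three differences of opposite edge vectors sum to zero, so if one of them vanished, all would, and $S$ would be centrally symmetric. This proves the assertions about edges.

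The polygon $\conv(L)$ arises from $\conv(K)$ by exchanging the lengths of opposite faces in every second direction. Doing so in the other three directions yields $-\conv(L)$. Thus $K$ determines $L$ up to translations and reflections.
\end{proof}

\end{document}
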